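\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bsA}{{\boldsymbol{A}}}
\newcommand{\bsD}{{\boldsymbol{D}}}
\newcommand{\bsH}{{\boldsymbol{H}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\gC}{{\mathfrak C}}
\newcommand{\gT}{{\mathfrak T}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

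\title[The Witten index via averaging]{On the Witten Index via \\ Averaging of Operator Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{A(t)\}_{t\in\bbR}$ be a path of self-adjoint operators in a Hilbert space $\cH$, with asymptotes $A_\pm$, whose derivative is integrable as a relatively trace class perturbation of $A_-$. In $L^2(\bbR;\cH)$ put $\bsD_\bsA^{}=(d/dt)+\bsA$, $\bsH_1=\bsD_\bsA^*\bsD_\bsA^{}$, and $\bsH_2=\bsD_\bsA^{}\bsD_\bsA^*$. Carey, Gesztesy, Potapov, Sukochev, and Tomilov proved that if $0$ is a right and a left Lebesgue point of the spectral shift function $\xi(\,\cdot\,;A_+,A_-)$, then the resolvent and semigroup regularized Witten indices of $\bsD_\bsA^{}$ exist and
\begin{align*}
W_r(\bsD_\bsA^{})=W_s(\bsD_\bsA^{})&=\xi_L(0_+;\bsH_2,\bsH_1)\\
&=[\xi_L(0_+;A_+,A_-)+\xi_L(0_-;A_+,A_-)]/2 .
\end{align*}
We give a short proof of this theorem and of the trace formula on which it rests. The main step replaces the path by an average of its translates. This leaves the trace of the resolvent difference unchanged and turns the path into a slowly traversed straight line. The proof needs no Jost solutions, double operator integrals, pseudodifferential calculus, or reduction to bounded or finite-dimensional operators.
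\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

Our aim is a short, self-contained proof of the principal theorem of Carey, Gesztesy, Potapov, Sukochev, and Tomilov \cite{CGPST17}. We first describe its setting.

Let $A_-$ be self-adjoint in a separable, complex Hilbert space $\cH$. Let $A(t)=A_-+B(t)$, $t\in\bbR$, where $B(t)$ is symmetric, vanishes at $-\infty$, and satisfies
\begin{equation}\label{1.1}
\int_\bbR \big\|B'(t)(|A_-|+I)^{-1}\big\|_{1}\,dt<\infty .
\end{equation}
Here $\|\cdot\|_1$ is the trace norm; see Hypothesis \ref{h2.1} for the precise conditions. Both $A_-$ and $B(t)$ may be unbounded, and nothing is assumed about spectra. The path has a second asymptote $A_+$ at $+\infty$. With $(\bsA u)(t)=A(t)u(t)$, consider in $L^2(\bbR;\cH)$ the operators
\begin{equation}\label{1.2}
\bsD_\bsA^{}=\frac{d}{dt}+\bsA,\qquad \bsH_1=\bsD_\bsA^*\bsD_\bsA^{},\qquad \bsH_2=\bsD_\bsA^{}\bsD_\bsA^* .
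\end{equation}
In general $\bsD_\bsA^{}$ is not Fredholm. The substitutes for its index studied in \cite{BGGSS87}, \cite{GS88} are the regularized Witten indices
\begin{align}
W_r(\bsD_\bsA^{})&=\lim_{\lambda\uparrow0}\,(-\lambda)\tr\big((\bsH_1-\lambda)^{-1}-(\bsH_2-\lambda)^{-1}\big),\label{1.3}\\
W_s(\bsD_\bsA^{})&=\lim_{t\uparrow\infty}\tr\big(e^{-t\bsH_1}-e^{-t\bsH_2}\big).\label{1.4}
\end{align}
Suppose that $0$ is a right and a left Lebesgue point of the spectral shift function $\xi(\,\cdot\,;A_+,A_-)$, with Lebesgue values $\xi_L(0_\pm;A_+,A_-)$. Then \cite[Theorem~4.3]{CGPST17} asserts that $0$ is a right Lebesgue point of $\xi(\,\cdot\,;\bsH_2,\bsH_1)$, that
\begin{equation}\label{1.5}
\begin{split}
W_r(\bsD_\bsA^{})=W_s(\bsD_\bsA^{})&=\xi_L(0_+;\bsH_2,\bsH_1)\\
&=[\xi_L(0_+;A_+,A_-)+\xi_L(0_-;A_+,A_-)]/2,
\end{split}
\end{equation}
and that the limits may be taken in complex sectors. This is Theorem \ref{t4.2} below.

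Most of the difficulty lies in the trace formula
\begin{equation}\label{1.6}
\tr\big((\bsH_1+k^2)^{-1}-(\bsH_2+k^2)^{-1}\big)=\frac1{2k^2}\tr\big(g_k(A_+)-g_k(A_-)\big),\quad k>0,
\end{equation}
where $g_k(x)=x(x^2+k^2)^{-1/2}$. For $\dim(\cH)<\infty$ it is due to Callias \cite{Ca78}; see also \cite{BGGSS87}. Pushnitski \cite{Pu08} proved it for trace class $B'(t)$, using matrix Jost solutions and two approximation steps, and deduced the relation \eqref{3.11} between the two spectral shift functions. Gesztesy, Latushkin, Makarov, Sukochev, and Tomilov \cite{GLMST11} reached the hypothesis \eqref{1.1} by a further approximation and by double operator integrals. The proof of \eqref{1.5} in \cite{CGPST17} starts from their results.

Later work has treated other classes of perturbations, which we do not consider. Carey, Levitina, Potapov, and Sukochev \cite{CLPS22} handle higher Schatten conditions, again by reduction to Pushnitski's case. F\"urst and Kevo \cite{FK26} give an independent heat kernel proof of a trace formula for perturbations that need not be relatively compact. They partition, mollify, and truncate the path and then construct integral kernels; for the hypothesis \eqref{1.1} they refer to \cite{GLMST11}.

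The work closest to ours is that of Carey, Grosse, and Kaad \cite{CGK16}, who build on \cite{BCPRSW06}. They consider paths $A_-+h(t)B$, where $h$ is smooth and constant near $\pm\infty$, and $B$ is bounded and of order zero in an abstract pseudodifferential calculus. They show that the trace is unchanged when $h(t)$ is replaced by $h(\varepsilon t)$, and they evaluate the adiabatic limit $\varepsilon\downarrow0$ within that calculus. We take from them the plan of combining invariance with an adiabatic limit. The invariance principle itself goes back to \cite{BGGSS87} and Gesztesy and Simon \cite{GS88}.

Two changes make this plan short and applicable under \eqref{1.1} alone. First, we slow the path down by averaging it,
\begin{equation}\label{1.7}
B_n(t)=\int_0^1B(t-ns)\,ds,\quad n\in\bbN .
\end{equation}
The difference $B_n-B$ is automatically integrable, so the trace does not change, and near $t=ns$ the averaged path is close to the constant $s(A_+-A_-)$. Second, we write the trace as the integral of $B'$ against a uniformly bounded operator function that is continuous under pointwise convergence of paths. The adiabatic limit then follows from dominated convergence, with no expansions or error estimates. We have not found this argument in the literature. Apart from textbook functional analysis, the only result we quote is Krein's theorem for bounded operators with trace class difference, which is needed to define the spectral shift functions in the first place.

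The paper is arranged as follows. Section \ref{s2} contains the hypothesis and the required properties of the resolvent. In Section \ref{s3} we prove \eqref{1.6} and Pushnitski's formula, and in Section \ref{s4} we deduce \eqref{1.5}. Appendix \ref{sA} recalls Lebesgue points and Krein's theorem and proves two elementary trace norm estimates.

As for notation, scalar products are linear in the second argument, $\cB_1$ is the trace class, and $\Re C=(C+C^*)/2$. Operators in $\cH$ act pointwise on $\cH$-valued functions and componentwise on pairs. Since $\cB_1$ is separable, Pettis' theorem shows that a $\cB_1$-valued function with measurable matrix elements and integrable trace norm is Bochner integrable in $\cB_1$. The trace may then be taken under the integral sign, and we do so without comment.

\section{The Model Operator and Its Resolvent}\label{s2}

The following assumptions are in force from now on.

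\begin{hypothesis}\label{h2.1}
Let $A_-$ be self-adjoint in $\cH$ and put $\Lambda=|A_-|+I$. Let $B(t)$ and $B'(t)$, $t\in\bbR$, be symmetric operators whose domains contain $\dom(A_-)$. \\
$(i)$ For all $f,h\in\cH$, the function $t\mapsto(f,B(t)\Lambda^{-1}h)$ is locally absolutely continuous, has derivative $(f,B'(t)\Lambda^{-1}h)$ a.e., and tends to $0$ as $t\to-\infty$. \\
$(ii)$ $B'(t)\Lambda^{-1}\in\cB_1$ for $t\in\bbR$, and \eqref{1.1} holds.
\end{hypothesis}

This is \cite[Hypothesis~2.1]{CGPST17} without its closedness and additional measurability conditions, which we do not need. The normalization at $-\infty$ says that $A_-$ is the asymptote of $A(t)$, as it is throughout \cite{CGPST17}.

Let $\gT$ be the real Banach space of symmetric operators $X$ with domain $\dom(A_-)$ such that $\|X\|_\gT:=\|X\Lambda^{-1}\|_1<\infty$. The map $X\mapsto X\Lambda^{-1}$ identifies it with a closed real subspace of $\cB_1$. Hypothesis \ref{h2.1} gives
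\begin{equation}\label{2.1}
B'\in L^1(\bbR;\gT),\qquad B(t)=\int_{-\infty}^tB'(x)\,dx .
\end{equation}
We put $B_+=\int_\bbR B'(x)\,dx$ and $A_+=A_-+B_+$. By Lemma \ref{lA.4} there is a linear contraction $X\mapsto\widehat X$ from $\gT$ to the self-adjoint operators in $\cB_1$ such that
\begin{equation}\label{2.2}
(f,Xh)=\big(\Lambda^{1/2}f,\widehat X\Lambda^{1/2}h\big),\quad f,h\in\dom(A_-).
\end{equation}

Let $P_m$ be the spectral projection of $A_-$ for $[-m,m]$. By compactness of $B'(x)\Lambda^{-1}$ and dominated convergence,
\[
\sup_{t\in\bbR}\big\|B(t)\Lambda^{-1}(I-P_m)\big\|\le\int_\bbR\big\|B'(x)\Lambda^{-1}(I-P_m)\big\|\,dx\underset{m\to\infty}{\longrightarrow}0 .
\]
Hence we can fix $b>0$ such that all $B(t)$ belong to the closed convex set
\begin{equation}\label{2.3}
\gC=\big\{X\in\gT\,\big|\,\|Xh\|\le\tfrac12\|A_-h\|+b\|h\|\text{ for all }h\in\dom(A_-)\big\}.
\end{equation}
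This set also contains $0$ and $B_+$. For $X\in\gC$, the operator $A_-+X$ is self-adjoint on $\dom(A_-)$ by the Kato--Rellich theorem, and its graph norm is equivalent to that of $A_-$, uniformly in $X$. By a \emph{path} we mean a continuous map $X\colon\bbR\to\gC$.

Let $\cW$ be the space of $u\in W^{1,2}(\bbR;\cH)$ with $\Lambda u\in L^2(\bbR;\cH)$, normed by $\|u\|_\cW^2=\|u'\|^2+\|\Lambda u\|^2$. The algebraic tensor product $\cW_0=C_0^\infty(\bbR)\otimes\dom(A_-)$ is dense in $\cW$, as one sees by first applying $P_m$. For $u\in\cW_0$,
\[
\big\|\Lambda^{1/2}u(t)\big\|^2=2\Re\int_{-\infty}^t(\Lambda u(x),u'(x))\,dx\le\|u\|_\cW^2 .
\]
By density we obtain the usual evaluation maps
\begin{equation}\label{2.4}
J_t\colon\cW\to\cH,\qquad J_tu=\Lambda^{1/2}u(t),\qquad \|J_t\|\le1,
\end{equation}
and $J_tu$ is continuous in $t$.

Fix $k>0$. For a path $X$, define $D_X=(d/dt)+A_-+X(\cdot)$ on $\cW$. The operator in \eqref{1.2} is, by definition, $\bsD_\bsA^{}=D_B$. Put
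\[
Q_X=\begin{pmatrix}k&-(d/dt)+A_-+X(\cdot)\\ (d/dt)+A_-+X(\cdot)&-k\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&I\\I&0\end{pmatrix},
\]
with $\dom(Q_X)=\cW^2$, so that $Q_X=Q_0+\sigma X$.

\begin{lemma}\label{l2.2}
Let $X$ be a path. Then $D_X$ is closed, $D_X^*=-(d/dt)+A_-+X(\cdot)$ with domain $\cW$, and $Q_X$ is self-adjoint and boundedly invertible. With
\[
G_X=Q_X^{-1},\qquad R_{1,X}=(D_X^*D_X^{}+k^2)^{-1},\qquad R_{2,X}=(D_X^{}D_X^*+k^2)^{-1},
\]
one has
\begin{equation}\label{2.5}
G_X^2=\begin{pmatrix}R_{1,X}&0\\0&R_{2,X}\end{pmatrix},\qquad
G_X=\begin{pmatrix}kR_{1,X}&D_X^*R_{2,X}\\ D_XR_{1,X}&-kR_{2,X}\end{pmatrix}.
\end{equation}
Moreover, $G_X\colon L^2(\bbR;\cH)^2\to\cW^2$ has norm at most $M$, where $M$ depends only on $b$ and $k$.
\end{lemma}
\begin{proof}
The Fourier transform and the spectral theorem for $A_-$ turn $D_0$ into multiplication by $ip+a$, $p,a\in\bbR$. Thus $Q_0$ is self-adjoint on $\cW^2$ and
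\[
\|Q_0u\|^2=\|u'\|^2+\|A_-u\|^2+k^2\|u\|^2 .
\]
By \eqref{2.3}, $\|\sigma Xu\|\le\frac12\|Q_0u\|+b\|u\|$, so $Q_X$ is self-adjoint by the Kato--Rellich theorem. Its off-diagonal part is then self-adjoint as well, which is the assertion about $D_X$ and $D_X^*$. For $u=(u_1,u_2)\in\cW^2$ the cross terms cancel in
\[
\|Q_Xu\|^2=\|D_Xu_1\|^2+\|D_X^*u_2\|^2+k^2\|u\|^2 .
\]
This gives invertibility and the formula for $G_X^2$, and hence that for $G_X=Q_XG_X^2$. Finally,
\[
\|Q_0u\|\le2\|Q_Xu\|+2b\|u\|\le2(1+b/k)\|Q_Xu\|,
\]
and $\|Q_0u\|$ is equivalent to the norm of $\cW^2$.
\end{proof}

We can therefore define bounded operators in $\cH$ by
\begin{equation}\label{2.6}
\Phi_X(t)=(J_tR_{2,X})(J_tR_{1,X})^*,\qquad\|\Phi_X(t)\|\le M^2/k^2 .
\end{equation}
Formally, $\Phi_X(t)$ is the integral kernel of $R_{2,X}R_{1,X}$ at $(t,t)$, multiplied by $\Lambda^{1/2}$ on both sides. The next lemma evaluates it on paths that are asymptotically constant near $t$.

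\begin{lemma}\label{l2.3}
$(i)$ Let $X_n$, $Y$ be paths and $t_n\in\bbR$. If $X_n(t_n+r)\to Y(r)$ in $\gT$ for every $r\in\bbR$, then $\Phi_{X_n}(t_n)\to\Phi_Y(0)$ weakly. In particular, $\Phi_X(\cdot)$ is weakly continuous. \\
$(ii)$ If $Y\in\gC$ is constant and $T=((A_-+Y)^2+k^2)^{1/2}$, then
\begin{equation}\label{2.7}
\Phi_Y(0)=\tfrac14\big(\Lambda^{1/2}T^{-3/2}\big)\big(\Lambda^{1/2}T^{-3/2}\big)^* .
\end{equation}
\end{lemma}
\begin{proof}
$(i)$ Conjugation by a translation gives $\Phi_X(t)=\Phi_{X(t+\cdot)}(0)$, so we may take $t_n=0$. Let $C_n$ be multiplication by $\sigma(Y(r)-X_n(r))\Lambda^{-1}$. These operator functions are uniformly bounded by \eqref{2.3} and tend to zero in norm at each $r$. Hence $C_n^*\to0$ strongly by dominated convergence. The resolvent identity $G_{X_n}-G_Y=G_YC_n\Lambda G_{X_n}$ yields
\[
(J_0G_{X_n})^*-(J_0G_Y)^*=(\Lambda G_{X_n})^*\,C_n^*\,(J_0G_Y)^* .
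\]
Since $\|\Lambda G_{X_n}\|\le M$, this tends to zero strongly. By \eqref{2.5}, $(J_0R_{j,X_n})^*\to(J_0R_{j,Y})^*$ strongly for $j=1,2$, and the claim follows.

$(ii)$ Here $R_{1,Y}=R_{2,Y}=(-d^2/dt^2+T^2)^{-1}$, which is convolution with $\frac12T^{-1}e^{-|t|T}$. Define $L\colon\cH\to L^2(\bbR;\cH)$ by $(Lh)(t)=T^{1/2}e^{-|t|T}h$. It is an isometry, because $\int_\bbR ae^{-2a|t|}\,dt=1$ for $a>0$. Now $J_0R_{j,Y}=\frac12\Lambda^{1/2}T^{-3/2}L^*$, and $L^*L=I$ gives \eqref{2.7}.
\end{proof}

\section{The Trace Formula and the Spectral Shift Function}\label{s3}

We keep $k>0$ fixed and call a path $X$ \emph{regular} if $X(t)=\int_{-\infty}^tX'(x)\,dx$ for some $X'\in L^1(\bbR;\gT)$. By \eqref{2.1}, $B$ is regular. The first lemma is a version of the identity $R_1-R_2=2R_1B'R_2$ used in \cite{Pu08}, \cite{GLMST11}.

\begin{lemma}\label{l3.1}
If $X$ is a regular path, then $R_{1,X}-R_{2,X}\in\cB_1$ and
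\begin{equation}\label{3.1}
F(X):=\tr(R_{1,X}-R_{2,X})=2\int_\bbR\tr\big(\widehat{X'(t)}\,\Phi_X(t)\big)\,dt .
\end{equation}
\end{lemma}
\begin{proof}
For $u,v\in\cW_0$, integration by parts and \eqref{2.2} give
\begin{align*}
(D_X^*u,D_X^*v)-(D_Xu,D_Xv)&=-2\big[(u',(A_-+X)v)+((A_-+X)u,v')\big]\\
&=2\int_\bbR\big(J_tu,\widehat{X'(t)}J_tv\big)\,dt .
\end{align*}
By \eqref{2.4} this extends to $u,v\in\cW$. For $u=R_{1,X}f$ and $v=R_{2,X}h$, the left-hand side equals $(f,(R_{1,X}-R_{2,X})h)$. Thus
\[
R_{1,X}-R_{2,X}=2\int_\bbR(J_tR_{1,X})^*\,\widehat{X'(t)}\,(J_tR_{2,X})\,dt .
\]
The integrand has trace norm at most $(M/k)^2\|X'(t)\|_\gT$, and \eqref{3.1} follows by cyclicity of the trace.
\end{proof}

Next comes the invariance principle (cf.\ \cite{GS88}). It holds because $G_X^2$ is diagonal while the perturbation is off-diagonal.

\begin{lemma}\label{l3.2}
If $X$ and $Y$ are regular paths and $Y-X\in L^1(\bbR;\gT)$, then $F(X)=F(Y)$.
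\end{lemma}
\begin{proof}
Put $V=Y-X$. Since $\gC$ is convex, $X+sV$ is a path for $s\in[0,1]$. Write $G_s=G_{X+sV}$ and $\Gamma_s(t)=J_tG_s$. By the resolvent identity and Lemma \ref{l2.2}, $G_s$ is continuously differentiable in norm, with derivative $-G_s\sigma VG_s$. Using \eqref{2.2}, we obtain
\begin{equation}\label{3.2}
G_Y-G_X=-\int_0^1\!\int_\bbR\Gamma_s(t)^*\,\sigma\widehat{V(t)}\,\Gamma_s(t)\,dt\,ds .
\end{equation}
The integrand has trace norm at most $2M^2\|V(t)\|_\gT$, so $G_Y-G_X\in\cB_1$.

Write $G_s=|G_s|U$ with $U$ unitary. By \eqref{2.5}, $|G_s|$ is block diagonal, and hence so is
\[
\Gamma_s(t)\Gamma_s(t)^*=(J_t|G_s|)(J_t|G_s|)^* .
\]
Consequently $\sigma\widehat{V(t)}\Gamma_s(t)\Gamma_s(t)^*$ has zero diagonal blocks, and the integrand in \eqref{3.2} has trace zero. Adding the traces of the diagonal blocks of $G_Y-G_X$, as given by \eqref{2.5}, we find $0=\tr(G_Y-G_X)=k[F(Y)-F(X)]$.
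\end{proof}

We shall compute both sides of \eqref{1.6} in terms of the straight line from $A_-$ to $A_+$. For $s\in[0,1]$ put
\begin{equation}\label{3.3}
A_s=A_-+sB_+,\qquad T_s=(A_s^2+k^2)^{1/2},\qquad\tau(s)=\tr\big(T_s^{-3/2}B_+T_s^{-3/2}\big).
\end{equation}
The trace exists, since $\|B_+T_s^{-1}\|_1\le\|B_+\|_\gT\|\Lambda T_s^{-1}\|$, which is bounded uniformly in $s$. The trace class assertion in the following lemma was proved in \cite[Section~6]{GLMST11} by double operator integrals. We use the standard resolvent representation of $g_k$, and differentiate along the line as in \cite{BS75}.

\begin{lemma}\label{l3.3}
One has $g_k(A_+)-g_k(A_-)\in\cB_1$ and
\begin{equation}\label{3.4}
\tr\big(g_k(A_+)-g_k(A_-)\big)=k^2\int_0^1\tau(s)\,ds .
\end{equation}
\end{lemma}
\begin{proof}
Put $\omega=\omega(p)=i(p^2+k^2)^{1/2}$. For $x\in\bbR$,
\begin{equation}\label{3.5}
\begin{gathered}
\int_\bbR\frac{dp}{|x-\omega|^2}=\frac{\pi}{(x^2+k^2)^{1/2}},\qquad
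\int_\bbR\Re\frac1{x-\omega}\,dp=\pi g_k(x),\\
\int_\bbR\Re\frac1{(x-\omega)^2}\,dp=-\frac{\pi k^2}{(x^2+k^2)^{3/2}} .
\end{gathered}
\end{equation}
By the second formula and the resolvent identity, in the weak sense,
\begin{equation}\label{3.6}
g_k(A_+)-g_k(A_-)=-\frac1\pi\int_\bbR\int_0^1\Re\big[(A_s-\omega)^{-1}B_+(A_s-\omega)^{-1}\big]\,ds\,dp .
\end{equation}
Let $K_s$ be the operator that Lemma \ref{lA.4} associates with $X=B_+$ and $T=T_s$. Then $\sup_s\|K_s\|_1<\infty$, and the operator in square brackets equals $Z_{s,p}K_sZ_{s,p}$, where $Z_{s,p}=T_s^{1/2}(A_s-\omega)^{-1}$ is bounded and normal. The first formula in \eqref{3.5} gives $\int_\bbR\|Z_{s,p}h\|^2\,dp=\pi\|h\|^2$. By Lemma \ref{lA.3}, the integral \eqref{3.6} therefore converges absolutely in $\cB_1$.

To find its trace, expand the self-adjoint operator $K_s$ in eigenvectors and apply the third formula in \eqref{3.5}. The first formula justifies the use of Fubini's theorem. The result is
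\[
-\frac1\pi\int_\bbR\Re\tr\big(K_sZ_{s,p}^2\big)\,dp=k^2\tr\big(K_sT_s^{-2}\big)=k^2\tr\big(T_s^{-1}K_sT_s^{-1}\big)=k^2\tau(s).
\]
Integration over $s$ gives \eqref{3.4}.
\end{proof}

We now average the path.

\begin{theorem}\label{t3.4}
Assume Hypothesis \ref{h2.1} and let $k>0$. Then both operator differences in \eqref{1.6} are trace class, and \eqref{1.6} holds.
\end{theorem}
\begin{proof}
By Lemmas \ref{l3.1} and \ref{l3.3}, it remains to show that $F(B)=\frac12\int_0^1\tau(s)\,ds$. Define $B_n$ by \eqref{1.7}. Since $\gC$ is closed and convex, $B_n$ is a regular path, with $B_n'(t)=\int_0^1B'(t-ns)\,ds$. By \eqref{2.1} and Fubini's theorem,
\[
\int_\bbR\|B_n(t)-B(t)\|_\gT\,dt\le\frac n2\int_\bbR\|B'(x)\|_\gT\,dx<\infty .
\]
Lemma \ref{l3.2}, formula \eqref{3.1}, and the substitution $t=x+ns$ now give, for every $n$,
\begin{equation}\label{3.7}
F(B)=F(B_n)=2\int_0^1\!\int_\bbR\tr\big(\widehat{B'(x)}\,\Phi_{B_n}(x+ns)\big)\,dx\,ds .
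\end{equation}
Fix $x$ and $s$. For every $r\in\bbR$,
\[
B_n(x+ns+r)=\int_0^1B\big(x+r+n(s-\theta)\big)\,d\theta\underset{n\to\infty}{\longrightarrow}sB_+\quad\text{in }\gT,
\]
because the integrand is bounded and tends to $B_+$ for $\theta<s$ and to $0$ for $\theta>s$. By Lemma \ref{l2.3}\,$(i)$, $\Phi_{B_n}(x+ns)\to\Phi_{sB_+}(0)$ weakly. These operators are uniformly bounded by \eqref{2.6}, so the integrand in \eqref{3.7} converges pointwise and is dominated by $(M/k)^2\|B'(x)\|_\gT$. Letting $n\to\infty$ and integrating over $x$, we obtain
\[
F(B)=2\int_0^1\tr\big(\widehat{B_+}\,\Phi_{sB_+}(0)\big)\,ds=\frac12\int_0^1\tau(s)\,ds .
\]
The last step uses \eqref{2.7}, cyclicity of the trace, and \eqref{2.2}.
\end{proof}

\begin{remark}\label{r3.5}
Lemma \ref{l3.2} does not apply to the usual dilation $B(\varepsilon t)$, since $B(\varepsilon t)-B(t)$ need not be integrable. A scalar path with $B_+-B(t)=1/t$ for large $t$ is an example. Averaging avoids the approximation of $B$ that this would otherwise require. $\Diamond$
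\end{remark}

Theorem \ref{t3.4} with $k=1$ allows us to define the two spectral shift functions through Krein's Theorem \ref{tA.2}:
\begin{align*}
\xi(\nu;A_+,A_-)&=\xi\big(g_1(\nu);g_1(A_+),g_1(A_-)\big),\quad\nu\in\bbR,\\
\xi(\lambda;\bsH_2,\bsH_1)&=-\xi\big((\lambda+1)^{-1};(\bsH_2+1)^{-1},(\bsH_1+1)^{-1}\big),\quad\lambda>0,
\end{align*}
and $\xi(\lambda;\bsH_2,\bsH_1)=0$ for $\lambda<0$. We abbreviate them by $\xi_A$ and $\xi_H$. They are integrable with the weights $(\nu^2+1)^{-3/2}$ and $(|\lambda|+1)^{-2}$, respectively.

The function $g_k\circ g_1^{-1}(y)=y\,[y^2+k^2(1-y^2)]^{-1/2}$ is smooth on $[-1,1]$. If $f(\lambda)=(\lambda-z)^{-1}$ with $z\notin[0,\infty)$, or $f(\lambda)=e^{-z\lambda}$ with $\Re z>0$, then $f(y^{-1}-1)$ extends smoothly to $[0,1]$. Theorem \ref{tA.2} and a change of variables thus show that the following differences are trace class, with
\begin{align}
\tr\big(g_k(A_+)-g_k(A_-)\big)&=k^2\int_\bbR\frac{\xi_A(\nu)\,d\nu}{(\nu^2+k^2)^{3/2}},\label{3.8}\\
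\tr\big((\bsH_1-z)^{-1}-(\bsH_2-z)^{-1}\big)&=\int_0^\infty\frac{\xi_H(\lambda)\,d\lambda}{(\lambda-z)^2},\quad z\notin[0,\infty),\label{3.9}\\
\tr\big(e^{-z\bsH_1}-e^{-z\bsH_2}\big)&=z\int_0^\infty e^{-z\lambda}\xi_H(\lambda)\,d\lambda,\quad\Re z>0.\label{3.10}
\end{align}
These are the spectral shift functions of \cite[Section~2]{CGPST17}, where $\xi_A$ is defined in the same way and $\xi_H$ is characterized by \eqref{3.9} and its vanishing for $\lambda<0$.

\begin{corollary}[Pushnitski's formula, \cite{Pu08}, \cite{GLMST11}]\label{c3.6}
For a.e.\ $\lambda>0$,
\begin{equation}\label{3.11}
\xi_H(\lambda)=(\cM\xi_A)(\lambda),\quad\text{where }\;(\cM f)(\lambda)=\frac1{2\pi}\int_0^{2\pi}f\big(\lambda^{1/2}\cos\theta\big)\,d\theta .
\end{equation}
\end{corollary}
\begin{proof}
In polar coordinates,
\begin{equation}\label{3.12}
\int_0^\infty\psi(\lambda)(\cM f)(\lambda)\,d\lambda=\frac1\pi\int_{\bbR^2}\psi(\nu^2+p^2)f(\nu)\,d\nu\,dp,
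\end{equation}
provided $\psi,f\ge0$ or the right-hand side converges absolutely. Taking $\psi(\lambda)=(\lambda-z)^{-2}$ and integrating over $p$ gives the absolutely convergent identity
\begin{equation}\label{3.13}
\int_0^\infty\frac{(\cM\xi_A)(\lambda)\,d\lambda}{(\lambda-z)^2}=\frac12\int_\bbR\frac{\xi_A(\nu)\,d\nu}{(\nu^2-z)^{3/2}},\quad z\notin[0,\infty).
\end{equation}
By \eqref{1.6}, \eqref{3.8}, \eqref{3.9}, and \eqref{3.13}, the function $\delta=\xi_H-\cM\xi_A$ satisfies $\int_0^\infty\delta(\lambda)(\lambda-z)^{-2}\,d\lambda=0$ for all $z<0$. Differentiate repeatedly at $z=-1$ and substitute $y=(\lambda+1)^{-1}$. This shows that all moments of $\delta(y^{-1}-1)\in L^1((0,1))$ vanish, so $\delta=0$ a.e.
\end{proof}

\section{The Witten Index of $\bsD_\bsA^{}$ and Lebesgue Values at Zero}\label{s4}

For $\varphi\in(0,\pi/2)$ let $S_\varphi=\{z\in\bbC\setminus\{0\}\mid|\arg z|<\varphi\}$. One standard Abelian estimate covers both regularizations.

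\begin{lemma}\label{l4.1}
Let $\eta\in L^1\big((0,\infty);(\lambda+1)^{-2}d\lambda\big)$ have a right Lebesgue point at $0$, with value $c$. Then
\[
\lim_{z\to0,\;z\notin S_\varphi}(-z)\int_0^\infty\frac{\eta(\lambda)\,d\lambda}{(\lambda-z)^2}=c=\lim_{z\to\infty,\;z\in S_\varphi}z\int_0^\infty e^{-z\lambda}\eta(\lambda)\,d\lambda .
\]
\end{lemma}
\begin{proof}
Both kernels have integral $1$ over $(0,\infty)$, so we may assume $c=0$. We have $|\lambda-z|\ge(\lambda+|z|)\sin(\varphi/2)$ for $z\notin S_\varphi$, and $|e^{-z\lambda}|\le e^{-|z|\lambda\cos\varphi}$ for $z\in S_\varphi$. Hence both kernels are bounded in modulus by $C_\varphi\,\varepsilon(\lambda+\varepsilon)^{-2}$, with $\varepsilon=|z|$ and $\varepsilon=1/|z|$, respectively. The function $m(x)=x^{-1}\int_0^{\min(x,1)}|\eta(\lambda)|\,d\lambda$ is bounded on $(0,\infty)$, and $m(0_+)=0$. Splitting the integral at $\lambda=1$ and integrating by parts in the first piece, we get
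\[
\int_0^\infty\frac{\varepsilon\,|\eta(\lambda)|\,d\lambda}{(\lambda+\varepsilon)^2}\le\int_0^\infty\frac{2y\,m(\varepsilon y)\,dy}{(1+y)^3}+\varepsilon\int_1^\infty\frac{|\eta(\lambda)|\,d\lambda}{\lambda^2}.
\]
The right-hand side tends to $0$ as $\varepsilon\downarrow0$, by dominated convergence.
\end{proof}

We can now prove the theorem of \cite{CGPST17}. The estimate \eqref{4.5} below is the one in \cite[Lemma~4.1\,$(i)$]{CGPST17}, written in polar coordinates.

\begin{theorem}\label{t4.2}
Assume Hypothesis \ref{h2.1}, let $\varphi\in(0,\pi/2)$, and let $0$ be a right and a left Lebesgue point of $\xi(\,\cdot\,;A_+,A_-)$. Then $0$ is a right Lebesgue point of $\xi(\,\cdot\,;\bsH_2,\bsH_1)$, both Witten indices exist, and
\begin{equation}\label{4.1}
\begin{split}
W_r(\bsD_\bsA^{})=W_s(\bsD_\bsA^{})&=\xi_L(0_+;\bsH_2,\bsH_1)\\
&=[\xi_L(0_+;A_+,A_-)+\xi_L(0_-;A_+,A_-)]/2 .
\end{split}
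\end{equation}
The same number is given by each of the limits
\begin{gather}
\lim_{z\to0,\;z\notin S_\varphi}z\tr\big((\bsH_2-z)^{-1}-(\bsH_1-z)^{-1}\big),\label{4.2}\\
-\lim_{z\to0,\;z\notin S_\varphi}\frac z2\int_\bbR\frac{\xi(\nu;A_+,A_-)\,d\nu}{(\nu^2-z)^{3/2}},\label{4.3}\\
\lim_{z\to\infty,\;z\in S_\varphi}\tr\big(e^{-z\bsH_1}-e^{-z\bsH_2}\big).\label{4.4}
\end{gather}
\end{theorem}
\begin{proof}
Put $c_\pm=\xi_L(0_\pm;A_+,A_-)$, $c=(c_++c_-)/2$, and
\[
f=\xi_A-c_+\chi_{(0,\infty)}-c_-\chi_{(-\infty,0)} .
\]
By \eqref{3.11}, $\xi_H-c=\cM f$ a.e.\ on $(0,\infty)$. Formula \eqref{3.12} and the Lebesgue point assumption give
\begin{equation}\label{4.5}
\frac1{r^2}\int_0^{r^2}|\xi_H(\lambda)-c|\,d\lambda\le\frac1{\pi r^2}\int_{\nu^2+p^2<r^2}|f(\nu)|\,d\nu\,dp\le\frac2{\pi r}\int_{-r}^r|f(\nu)|\,d\nu\underset{r\downarrow0}{\longrightarrow}0 .
\end{equation}
So $0$ is a right Lebesgue point of $\xi_H$, with value $c$. By Lemma \ref{l4.1}, \eqref{3.9}, and \eqref{3.10}, the limits \eqref{4.2} and \eqref{4.4} exist and equal $c$. The expressions under the limits in \eqref{4.2} and \eqref{4.3}, with the sign included, coincide by \eqref{3.9}, \eqref{3.11}, and \eqref{3.13}. Restricting \eqref{4.2} and \eqref{4.4} to real $z$ gives $W_r(\bsD_\bsA^{})=W_s(\bsD_\bsA^{})=c$.
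\end{proof}

\appendix
\section{Tools from Analysis and Perturbation Theory}\label{sA}

\begin{definition}\label{dA.1}
The point $0$ is a right $($resp., left$)$ Lebesgue point of a locally integrable function $f$, with value $f_L(0_+)$ $($resp., $f_L(0_-))$, if
\[
\lim_{r\downarrow0}\frac1r\int_0^r|f(\pm x)-f_L(0_\pm)|\,dx=0
\]
holds with the upper $($resp., lower$)$ sign.
\end{definition}

\begin{theorem}[Krein \cite{Kr53}; see {\cite[Sections~8.2, 8.3]{Ya92}}]\label{tA.2}
Let $S_0$, $S_1$ be bounded self-adjoint operators with spectra in a compact interval $\Delta$, and suppose $S_1-S_0\in\cB_1$. There is a unique real-valued $\xi(\,\cdot\,;S_1,S_0)\in L^1(\bbR)$, vanishing outside $\Delta$, such that for every $f\in C^\infty(\Delta)$ one has $f(S_1)-f(S_0)\in\cB_1$ and
\[
\tr\big(f(S_1)-f(S_0)\big)=\int_\Delta f'(y)\,\xi(y;S_1,S_0)\,dy .
\]
\end{theorem}

The last two lemmas are well known; the second is usually obtained by interpolation. We include direct proofs.

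\begin{lemma}\label{lA.3}
Let $Z_p$, with $p$ in an interval, be a strongly continuous family of bounded normal operators such that $\int\|Z_ph\|^2\,dp\le c\|h\|^2$ for all $h\in\cH$. Then $\int\|Z_pKZ_p\|_1\,dp\le c\|K\|_1$ for all $K\in\cB_1$.
\end{lemma}
\begin{proof}
For $K=(f,\cdot\,)h$ one has $\|Z_pKZ_p\|_1=\|Z_p^*f\|\,\|Z_ph\|=\|Z_pf\|\,\|Z_ph\|$, and the Cauchy--Schwarz inequality applies. For general $K$, sum over its singular value decomposition.
\end{proof}

\begin{lemma}\label{lA.4}
Let $T$ be self-adjoint, positive, and boundedly invertible. Let $X$ be symmetric on $\dom(T)$ with $XT^{-1}\in\cB_1$. Then there is a self-adjoint $K\in\cB_1$, depending linearly on $X$, such that $\|K\|_1\le\|XT^{-1}\|_1$ and
\[
(f,Xh)=\big(T^{1/2}f,KT^{1/2}h\big),\quad f,h\in\dom(T).
\]
\end{lemma}
\begin{proof}
Put $C=XT^{-1}$ and $Z_p=T^{1/2}e^{-pT}$ for $p>0$. Then $\int_0^\infty\|Z_ph\|^2\,dp=\frac12\|h\|^2$. By Lemma \ref{lA.3}, the self-adjoint operator $K=\int_0^\infty Z_p(C+C^*)Z_p\,dp$ satisfies $\|K\|_1\le\|C\|_1$. For $f,h\in\dom(T)$ write $f_p=e^{-pT}f$ and $h_p=e^{-pT}h$. Since $X$ is symmetric,
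\begin{align*}
\big(T^{1/2}f,KT^{1/2}h\big)&=\int_0^\infty\big[(Tf_p,Xh_p)+(Xf_p,Th_p)\big]\,dp\\
&=-\int_0^\infty\frac d{dp}(f_p,Xh_p)\,dp=(f,Xh).\qedhere
\end{align*}
\end{proof}

\end{document}
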